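\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}
\def\V{\mathbb V}\def\H{\mathbb H}\def\M{\mathbb M}
\def\A{\mathcal A}\def\B{\mathcal B}\def\W{\mathcal W}
\def\S{\mathcal S}\def\En{\mathcal E}\def\Law{\mathscr L}
\def\<{\langle}\def\>{\rangle}\def\eps{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Mean field SPDEs]{Mean Field SPDEs without Compactness:\\
a Sharp Uniqueness Criterion and Optimal Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study mean field stochastic partial differential equations whose coefficients
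are locally monotone in both the state and the law. We prove well-posedness and
the mean field limit in an arbitrary Gelfand triple, with no compact embedding and
no extra regularity of the data. The decoupled structure or exponential moments of
earlier works are replaced by a tail condition, which in concrete cases is the
divergence of $\int^\infty\lambda^{-2}\log(1/\P(\zeta>\lambda))\,d\lambda$. For a
planar quadratic model this condition is necessary and sufficient for uniqueness.
In the decoupled case we obtain the optimal mean square rate $N^{-1}$ for
dissipative kernel interactions in Hilbert spaces. We also remove the compact
embedding from the existence theory of fully locally monotone SPDEs with noise of
linear growth.

The applications include particle systems from data science, a Navier--Stokes
climate model, and interacting Allen--Cahn and Burgers type equations on unbounded
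intervals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Consider the weakly interacting system
\begin{equation}\label{ips}
dX^{N,i}_t=\A(t,X^{N,i}_t,\S^N_t)dt+\B(t,X^{N,i}_t,\S^N_t)dW^i_t,\qquad
\S^N_t:=\frac1N\sum_{j=1}^N\delta_{X^{N,j}_t},
\end{equation}
with $X^{N,i}_0=\xi^{N,i}$ and independent cylindrical Wiener processes $W^i$.
Its formal limit as $N\to\infty$ is the mean field equation
\begin{equation}\label{mf}
dX_t=\A(t,X_t,\Law_{X_t})dt+\B(t,X_t,\Law_{X_t})dW_t,\qquad X_0=\xi\sim\mu_0 .
\end{equation}
For Lipschitz coefficients the theory is classical \cite{Sz}. Models from sampling,
quantum field theory and fluid mechanics have polynomial coefficients, for which
even uniqueness in \eqref{mf} is delicate.

\subsubsection{Finite-dimensional case}
Scheutzow \cite{Sch} showed that $\dot X=b(X)+\E X$ may have several solutions
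when $b$ is locally Lipschitz. Uniqueness was recovered under exponential moment
assumptions in \cite{BCC,Er,GHM}. It also holds under a \emph{decoupled}
condition, in which the one-sided Lipschitz constant in the state depends only on
the measures \cite{HLL}. Hong, Liu and Stannat \cite{HLS} point out that no general
theory is known outside these two settings. They treat a third one, in which the
drift lies in the range of the diffusion coefficient.

\subsubsection{Infinite-dimensional case}
Continuing \cite{HLL0}, Hong, Li and Liu \cite{HLL} proved well-posedness and a
qualitative mean field limit under the decoupled condition. They need compact
embeddings $\mathbb X\subset\V\subset\H$ with $\V$ a Hilbert space, a second
coercivity estimate in $\V$, and $\V$-valued data. Their climate model is not
decoupled, and for it they obtain existence and subsequential limits only.

The closest later work is that of Hong, Liu and Yang \cite{HLY}. They allow Banach
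spaces $\V$, and keep the compact embedding and the decoupled condition for
uniqueness. For $\alpha$-uniformly convex $\V$ they prove the mean square rate
$N^{-1/\alpha}$. Under strong dissipativity they improve it to
$N^{-\sigma/(\alpha-1)}$, where $\sigma<1$ depends on the available moments.

Even without dependence on the law, the theory of fully locally monotone SPDEs of
R\"ockner, Shang and Zhang \cite{RSZ} relies on a compact embedding. This matters
here because \eqref{ips} is an equation of that type.

\subsection{Main results}
Our contributions are the following.
\begin{enumerate}[(i)]
\item Fully locally monotone SPDEs with noise of linear growth are well posed in
every Gelfand triple (Theorem \ref{thA}).
\item Under local monotonicity in both variables and a tail condition
$(\mathbf H_5)$, equation \eqref{mf} is well posed and is the limit of \eqref{ips}
(Theorems \ref{thB} and \ref{thC}). The tail condition is automatic in the
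decoupled case, and it admits data with no exponential moment.
\item The tail condition is sharp. For a planar instance of the climate model of
\cite{HLL} it is equivalent to uniqueness (Theorem \ref{thE}). In particular, that
model can have two solutions for data with all moments finite.
\item In the decoupled dissipative case the rate for kernel interactions is
$N^{-1/(\alpha-1)}$, with no loss in the exponent (Theorem \ref{thD} and Corollary
\ref{cor}). For $\alpha=2$ this is optimal.
\end{enumerate}
We do not recover the existence results of \cite{HLL,HLY} that use compactness in
place of a uniqueness condition. Nor do we treat the superlinear diffusion
coefficients of \cite{HLY}, or their rate $N^{-1/\alpha}$ for $\V^*$-valued kernels
without dissipation.

The proof of (i) combines Minty's trick (see \cite{LR}) with stochastic compactness
in weak topologies (as in \cite{BM}). Its key step is that the loss of strong
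convergence is controlled by a martingale whose minimum is dominated by its
maximum, and such a martingale vanishes. The iteration behind (ii) is of Osgood
type, in the spirit of Yudovich \cite{Yu} and of \cite{BCC,Er}. The integral that
appears is the logarithmic integral of quasi-analyticity theory \cite{Ko}. The
example in (iii) follows Scheutzow's idea of coupling ever faster instabilities
through the mean. For (iv) we use synchronous coupling \cite{Sz}, the geometry of
$\V^*$ as in \cite{HLY}, and stopping at empirical moments, a device used in finite
dimensions in \cite{GHV,Va}.

Section \ref{s2} contains the assumptions and statements, and Sections \ref{s3} and
\ref{s4} the applications. Well-posedness is proved in Section \ref{s5} and the
mean field limit in Section \ref{s6}. Constants $C$ may change from line to line.
They never depend on $N$, $n$, $k$ or $\eps$.

\section{Preliminaries and main results}\label{s2}

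\subsection{Definitions and notations}
Let $U,\H$ be separable Hilbert spaces. Let $\V$ be a separable reflexive Banach
space, continuously and densely embedded in $\H$, so that
$\V\subset\H\subset\V^*$. \emph{Nothing else is assumed about this triple.} We write
$|\cdot|$, $\|\cdot\|$, $\|\cdot\|_*$, $\|\cdot\|_2$ for the norms of $\H$, $\V$,
$\V^*$, $L_2(U,\H)$. The bracket $\<\cdot,\cdot\>$ denotes both the inner product
and the duality.

Fix $T>0$, $\alpha>1$, $\beta>0$, and put $\alpha'=\alpha/(\alpha-1)$ and
$p=\beta+2$. Let $\mathbb C_T=C([0,T];\H)$, $\mathbb L_T=L^\alpha([0,T];\V)$ and
\[
\En_t(u):=\sup_{s\le t}|u_s|^2+\int_0^t\|u_s\|^\alpha ds,\qquad \En:=\En_T .
\]
Solutions are adapted processes with paths in $\mathbb C_T\cap\mathbb L_T$ that
satisfy the integrated equation in $\V^*$. For \eqref{mf} we also require
$\sup_t\E|X_t|^p+\E\int_0^T\|X_t\|^\alpha dt<\infty$.

Let $\W_{q,\mathbb B}$ be the Wasserstein distance on $\mathscr P_q(\mathbb B)$, and
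$\W_2:=\W_{2,\H}$. The space $\M:=\mathscr P_p(\H)\cap\mathscr P_\alpha(\V)$ carries
the metric $\W_{p,\H}+\W_{\alpha,\V}$. On the null set of times at which a flow of
measures is not in $\M$, we replace it by $\delta_0$ in the coefficients. Set
\[
\Theta(u,\mu):=\big(1+\|u\|^\alpha+\mu(\|\cdot\|^\alpha)\big)
\big(1+|u|^\beta+\mu(|\cdot|^\beta)\big).
\]
We say that a random variable $\zeta\ge0$ satisfies $(\mathbf L)$ if
\begin{equation}\tag{$\mathbf L$}
\int_1^\infty\log\frac1{\P(\zeta>\lambda)}\,\frac{d\lambda}{\lambda^2}=\infty .
\end{equation}
An exponential moment implies $(\mathbf L)$. If
$\P(\zeta>\lambda)=\exp(-\lambda/(\log\lambda)^s)$ for large $\lambda$, with $s>0$,
then $\zeta$ has no exponential moment, and $(\mathbf L)$ holds exactly when
$s\le1$.

\subsection{Existence and uniqueness}
We begin with equations that do not depend on the law.

\begin{theorem}\label{thA}
Let $a:[0,T]\times\V\to\V^*$ and $b:[0,T]\times\V\to L_2(U,\H)$ be measurable, with
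$a(t,\cdot)$ demicontinuous. Let $f:[0,T]\to[1,\infty)$ be integrable, and put
$G(t,u)=(f(t)+\|u\|^\alpha)(1+|u|^\beta)$. Suppose that for some $c_1,C>0$ and all
$t,u,v$,
\begin{gather*}
2\<a(t,u),u\>+c_1\|u\|^\alpha\le f(t)(1+|u|^2),\\
\|a(t,u)\|_*^{\alpha'}\le CG(t,u),\qquad \|b(t,u)\|_2^2\le f(t)(1+|u|^2),\\
2\<a(t,u)-a(t,v),u-v\>+\|b(t,u)-b(t,v)\|_2^2\le C\big(G(t,u)+G(t,v)\big)|u-v|^2 .
\end{gather*}
Let $q>2$ and $\xi\in L^q(\Omega,\mathscr F_0;\H)$. Then
$dX=a(t,X)dt+b(t,X)dW$, $X_0=\xi$, has a unique solution, and
$\E\,\En(X)^{q/2}<\infty$. The solution is a measurable function of $(\xi,W)$, and
its law is determined by that of $\xi$.
\end{theorem}

Now let $\A:[0,T]\times\V\times\M\to\V^*$ and
$\B:[0,T]\times\V\times\M\to L_2(U,\H)$ be measurable. We usually omit the argument
$t$. Suppose that there are constants $c_1,C>0$, $c_0\ge0$ and $\theta\ge1$ such
that the following hold for all $t$, all $u,v\in\V$ and all $\mu,\nu\in\M$.
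\begin{enumerate}
\item[$(\mathbf H_1)$] (Demicontinuity) The map $(u,\mu)\mapsto\<\A(u,\mu),v\>$ is
continuous on $\V\times\M$.
\item[$(\mathbf H_2)$] (Coercivity)
$2\<\A(u,\mu),u\>+c_1\|u\|^\alpha\le C(1+|u|^2+\mu(|\cdot|^2))$.
\item[$(\mathbf H_3)$] (Growth) $\|\A(u,\mu)\|_*^{\alpha'}\le C\Theta(u,\mu)$ and
$\|\B(u,\mu)\|_2^2\le C(1+|u|^2+\mu(|\cdot|^2))$.
\item[$(\mathbf H_4)$] (Local monotonicity) For a measurable $\rho$ with
$0\le\rho\le C\Theta$,
\begin{align*}
&2\<\A(u,\mu)-\A(v,\nu),u-v\>+\theta\|\B(u,\mu)-\B(v,\nu)\|_2^2+c_0\|u-v\|^\alpha\\
&\quad\le\big(\rho(u,\mu)+\rho(v,\nu)\big)|u-v|^2
+C\big(\Theta(u,\mu)+\Theta(v,\nu)\big)\W_2(\mu,\nu)^2 .
\end{align*}
\end{enumerate}
With $\theta=1$ and $c_0=0$, $(\mathbf H_4)$ is condition $(\mathbf A_5^*)$ of
\cite{HLL}. We call it \emph{decoupled} if $\rho(u,\mu)\le C\Theta(0,\mu)$. This is
their condition $(\mathbf A_5')$.

\begin{definition}
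Let $\mathscr I$ be a bounded subset of $\mathscr P_p(\H)$ containing $\mu_0$, and
let $K\ge1$. A triple $(Y,\nu,\tau)$ on some stochastic basis is
\emph{$K$-admissible} if
\begin{itemize}
\item $\tau\le T$ is a stopping time;
\item $\nu$ is a progressively measurable $\M$-valued process with
$\nu_t(|\cdot|^p)\le K$ for $t<\tau$ and
$\int_0^\tau\nu_t(\|\cdot\|^\alpha)dt\le K$;
\item $\Law_{Y_0}\in\mathscr I$, and on $[0,\tau]$ the process $Y$ solves
\begin{equation}\label{frozen}
dY_t=\A(Y_t,\nu_t)dt+\B(Y_t,\nu_t)dW_t .
\end{equation}
\end{itemize}
A deterministic $\nu$ that satisfies these two bounds with $\tau=T$ is called a
\emph{$K$-flow}.
\end{definition}

\begin{enumerate}
\item[$(\mathbf H_5)$] (Tails) For every $K$ there are $L>0$ and
$1\le\gamma_1\le\gamma_2\le\cdots$ with $\sum_k1/\gamma_k=\infty$ such that, for all
$k$ and all $K$-admissible triples,
\[
\P\Big(\int_0^\tau\big(\rho(Y_t,\nu_t)-\gamma_k\big)_+dt>L\Big)\le Le^{-k}.
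\]
\end{enumerate}
This condition involves only a priori bounds for the frozen equation
\eqref{frozen}. It is checked as follows.

\begin{lemma}\label{crit}
Assume $(\mathbf H_2)$--$(\mathbf H_4)$. Then $(\mathbf H_5)$ holds in each of the
following cases.
\begin{enumerate}[(a)]
\item $(\mathbf H_4)$ is decoupled, and $\mathscr I$ is arbitrary.
\item $\rho(u,\mu)\le C\Theta(0,\mu)+r(u)$, and every $K$-admissible triple
satisfies $\sup_{t<\tau}r(Y_t)\le C_K(1+\zeta+\zeta')$. Here $\zeta$ has a fixed law
satisfying $(\mathbf L)$, and $\P(\zeta'>x)\le e^{-x}$ for $x>0$.
\item $\mathscr I=\{\mu_0\}$, $\|\B\|_2$ is bounded,
$\rho(u,\mu)\le C(\Theta(0,\mu)+|u|^q)$ for some $q\in(0,2]$, and $|\xi|^q$
satisfies $(\mathbf L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a $K$-admissible triple, $\int_0^\tau\Theta(0,\nu_t)dt\le(T+K)(2+K)$. This
gives (a) with $\gamma_k=1$.

For (b), let $q_k$ be the least $\lambda\ge1$ with $\P(\zeta>\lambda)\le e^{-k}$.
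Then
\[
\sum_k\frac1{q_k}=\int_1^\infty\#\{k:q_k\le\lambda\}\frac{d\lambda}{\lambda^2}
=\int_1^\infty\Big\lfloor\log\frac1{\P(\zeta>\lambda)}\Big\rfloor
\frac{d\lambda}{\lambda^2}=\infty .
\]
By Cauchy condensation, $\sum_j\min\{1,2^j/q_{2^j}\}=\infty$, and therefore
$\sum_k1/(q_k+k)=\infty$. Take $\gamma_k=(1\vee C_K)(1+q_k+k)$. Outside an event of
probability at most $2e^{-k}$ we have
$(\rho(Y_t,\nu_t)-\gamma_k)_+\le C\Theta(0,\nu_t)$ for all $t<\tau$.

For (c), It\^o's formula gives
$|Y_t|^2\le|Y_0|^2+C_K\int_0^t(1+|Y_s|^2)ds+M_t$ on $[0,\tau]$, with
$d\<M\>\le C|Y|^2dt$. The variable $\zeta':=\sup_{t\le\tau}(M_t-\frac12\<M\>_t)$
satisfies $\P(\zeta'>x)\le e^{-x}$ by the exponential martingale inequality.
Gronwall's lemma yields $\sup_{t\le\tau}|Y_t|^2\le C_K(1+|Y_0|^2+\zeta')$. Since
$q\le2$, (b) applies.
\end{proof}

\begin{theorem}\label{thB}
Assume $(\mathbf H_1)$--$(\mathbf H_5)$ with $\mathscr I=\{\mu_0\}$, and let
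$\xi\in L^p(\Omega,\mathscr F_0;\H)$. Then \eqref{mf} has a unique solution $X$ on
the given stochastic basis, and $\E\,\En(X)^{p/2}<\infty$. All solutions with
initial law $\mu_0$, on any stochastic basis, have the same law $\Gamma$.
\end{theorem}

\begin{remark}
In \cite{HLL} uniqueness is also stated under a condition $(\mathbf A_5'')$, which
uses a Wasserstein distance between paths stopped at a level $R$. As formulated
there, it leaves no dependence on the law. Indeed, fix $t>0$ and $\mu,\nu\in\M$.
These are the time $t$ marginals of two laws of piecewise linear paths issued from
one point $x\in\V$ with $|x|\ge R$. The stopped distance between these laws is zero.
Applying the condition to $u=v+\eps h$ and letting $\eps\to0$ gives
$\A(t,v,\mu)=\A(t,v,\nu)$, and $u=v$ gives the same for $\B$. That case is thus
covered by Theorem \ref{thA}.
\end{remark}

\subsection{Mean field limit}
We impose the following condition on the data of \eqref{ips}.
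\begin{enumerate}
\item[$(\mathbf H_6)$] For each $N$, the $\mathscr F_0$-measurable $\H$-valued
variables $(\xi^{N,i})_{i\le N}$ are exchangeable. Moreover
$\sup_N\E|\xi^{N,1}|^p<\infty$, and $\S^N_0\to\mu_0$ weakly in probability.
\end{enumerate}
If $\xi^{N,i}=\xi^i$ are i.i.d.\ with law $\mu_0$, we denote by $X^i$ the solution
of \eqref{mf} with data $(\xi^i,W^i)$, and we put
\[
\mathcal D_N:=\E\sup_{t\le T}|X^{N,1}_t-X^1_t|^2
+c_0\,\E\int_0^T\|X^{N,1}_t-X^1_t\|^\alpha dt .
\]

\begin{theorem}\label{thC}
Assume $(\mathbf H_1)$--$(\mathbf H_6)$, with $\mathscr I$ containing $\mu_0$ and
the laws of all $\xi^{N,1}$. Then \eqref{ips} has a unique solution, and the
empirical law $\S^N$ of its paths satisfies
\[
\lim_{N\to\infty}\E\Big\{\W_{2,\mathbb C_T}(\S^N,\Gamma)^2
+c_0\,\W_{\alpha,\mathbb L_T}(\S^N,\Gamma)^\alpha\Big\}=0 .
\]
For i.i.d.\ data, $\mathcal D_N\to0$.
\end{theorem}

Under the additional assumptions of \cite{HLL}, the tightness proved there gives
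convergence in $\W_{\alpha,\mathbb L_T}$ also when $c_0=0$.

To state the rate, let $\mu_t=\Law_{X_t}$ and
$\bar\S^N_t=\frac1N\sum_j\delta_{X^j_t}$. Define
\begin{gather*}
F^i_t:=\A(X^i_t,\bar\S^N_t)-\A(X^i_t,\mu_t),\qquad
H^i_t:=\B(X^i_t,\bar\S^N_t)-\B(X^i_t,\mu_t),\\
\Psi(F):=\sup_{w\in\V}\Big\{2\<F,w\>-\frac{c_0}2\|w\|^\alpha-|w|^2\Big\},\qquad
e_N:=\E\int_0^T\big(\Psi(F^1_t)+\|H^1_t\|_2^2\big)dt .
\end{gather*}
The error $e_N$ involves independent particles only. Note that $\Psi(F)\le|F|^2$
for $F\in\H$, and that $\Psi(F)\le C\|F\|_*^{\alpha'}$ if $c_0>0$.

\begin{theorem}\label{thD}
Assume $(\mathbf H_1)$--$(\mathbf H_4)$, with $(\mathbf H_4)$ decoupled and
$\theta>1$. Let the data be i.i.d.\ with $\E|\xi^1|^{4p}<\infty$. Then
$\mathcal D_N\le C(e_N+N^{-1})$.
\end{theorem}

\begin{corollary}\label{cor}
Suppose in addition that $c_0>0$ and that $\V$ is $\alpha$-uniformly convex,
$\alpha\ge2$. Suppose that the interaction is given by kernels, that is,
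$\A(u,\mu)=\int\A(u,\delta_y)\mu(dy)$ and $\B(u,\mu)=\int\B(u,\delta_y)\mu(dy)$.
Then
\[
\mathcal D_N\le CN^{-1/(\alpha-1)} .
\]
\end{corollary}

For $\alpha=2$ this rate cannot be improved. If $\H=\R$, $\A(u,\mu)=\int y\,\mu(dy)$,
$\B=1$ and $\xi^i=0$, then $X^{N,1}_T-X^1_T$ is Gaussian with variance $c/N$, where
$c>0$.

\section{Applications in finite dimensions}\label{s3}

\subsection{A climate model with an exact uniqueness threshold}
The abstract climate model of \cite[Section 4.1]{HLL} reads
\begin{equation}\label{clim}
dX_t+\big(LX_t+B(X_t,X_t)-\mathcal R(X_t)+\kappa\E X_t\big)dt=\sigma(X_t)dW_t ,
\end{equation}
where $B$ is bilinear and $\<B(u,v),v\>=0$. Take $\H=\V=\R^2$, $L=\mathcal R=I$,
$\kappa=-1$, $\sigma=0$ and $B(u,v)=(u_2v_2,-u_2v_1)$. Decoupled linear modes can be
appended if an infinite-dimensional $\H$ is wanted. For $X=(x,y)$ we get
\begin{equation}\label{planar}
\dot x=-y^2+\E x,\qquad \dot y=xy+\E y,\qquad (x_0,y_0)=(\zeta,0).
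\end{equation}
Conditions $(\mathbf H_1)$--$(\mathbf H_4)$ hold with $\alpha=\beta=2$ and
$\rho(u,\mu)=C(1+|u|)$.

\begin{theorem}\label{thE}
Let $T>0$ and $\zeta\ge0$, with $\E\zeta^4<\infty$. Then \eqref{planar} has a unique
solution on $[0,T]$ if and only if $\zeta$ satisfies $(\mathbf L)$. Otherwise it has
two solutions with different laws.
\end{theorem}

\begin{proof}
Sufficiency follows from Lemma \ref{crit}(c) with $q=1$ and Theorem \ref{thB}.

Suppose that $(\mathbf L)$ fails. Then $\zeta$ is unbounded and $m:=\E\zeta>0$. One
solution is $(\zeta+m(e^t-1),0)$. We construct another one with $\E y\not\equiv0$.

Put $M=me^T$ and
\[
\lambda_j=2^j,\qquad \pi_j=\P(\zeta>2\lambda_j),\qquad
h_j=\frac1{\lambda_j}\log\Big(1+\frac{\lambda_j}{\pi_{j+1}}\Big).
\]
The integral in $(\mathbf L)$ over $[2^{j+2},2^{j+3}]$ is at least
$2^{-j-3}\log(1/\pi_{j+1})$, so $\sum_jh_j<\infty$. Let $t_j=\sum_{i\ge j}h_i$, and
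fix $j_0\ge1$ with $t_{j_0}\le T$ and $\lambda_{j_0}\ge2M$. Let $\mathscr C$ be the
set of $a=(a_1,a_2)\in C([0,T];\R^2)$ such that
\[
|a(t)|\le me^t,\qquad a_2\ge0,\qquad
\int_0^{t_j}a_2\,dt\ge\frac{\pi_j}5\quad\text{for all }j\ge j_0 .
\]
This set is closed and convex. It contains the constant $(0,m)$, because
$t_j\ge2^{-j}\log2$ and $\pi_j\le m2^{-j-1}$.

For $a\in\mathscr C$, let $X^a=(x,y)$ solve $\dot x=-y^2+a_1$, $\dot y=xy+a_2$ with
initial value $(\zeta,0)$. Then $y\ge0$ and
$|X^a_t|\le\zeta+\int_0^t|a|\,ds\le\zeta+m(e^t-1)$. Put $\Phi(a)(t)=\E X^a_t$. Then
$|\Phi(a)(t)|\le me^t$ and $\Phi(a)_2\ge0$. The map $\Phi$ is continuous by
dominated convergence. Its image is equi-Lipschitz, since
$|\dot X^a|\le(\zeta+M)^2+M$.

We claim that for $j\ge j_0$,
\begin{equation}\label{claim}
\int_0^{t_j}y\,dt\ge\frac15\qquad\text{on }\{\zeta>2\lambda_j\}.
\end{equation}
Suppose not. On this event $M\le\zeta/4$ and $y\le5\zeta/4$, so
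$\int_0^{t_j}y^2dt\le\zeta/4$. Hence $x\ge\zeta-\zeta/4-M\ge\lambda_j$ on $[0,t_j]$,
and $\dot y\ge\lambda_jy+a_2$ there. It follows that $y(t_{j+1})\ge\pi_{j+1}/5$ and
\[
\int_{t_{j+1}}^{t_j}y\,dt\ge\frac{\pi_{j+1}}5\cdot
\frac{e^{\lambda_jh_j}-1}{\lambda_j}=\frac15 ,
\]
which is a contradiction.

Taking expectations in \eqref{claim} gives $\Phi(\mathscr C)\subset\mathscr C$. By
Schauder's theorem, $\Phi$ has a fixed point $a$. Then $X^a$ solves \eqref{planar},
$|X^a|\le\zeta+M$, and $\E y=a_2\not\equiv0$.
\end{proof}

For \eqref{planar}, therefore, $(\mathbf L)$, $(\mathbf H_5)$ and uniqueness are all
equivalent.

\subsection{Particle systems in data science and machine learning}
Let $\H=\V=\R$, let $\B$ be constant, and let the data be i.i.d.\ with all moments
finite. For integers $k,m,n\ge1$, consider the Stein variational and ensemble
Langevin drifts
\[
-u^{2k-1}\int\big((2m-1)y^{2m-2}+y^{2m+2n-2}\big)\mu(dy),\qquad
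-u^{2n-1}\,\mathrm{Var}[\mu].
\]
Both satisfy $(\mathbf H_1)$--$(\mathbf H_4)$ in decoupled form, with $\alpha=2$ and
$\beta$ large \cite[Section 3]{HLL}. We may take $c_0=1$ and $\theta=2$.

Corollary \ref{cor} applies to the first drift. For the second,
$\E|\mathrm{Var}[\bar\S^N_t]-\mathrm{Var}[\mu_t]|^4\le CN^{-2}$, so $e_N\le C/N$ by
the Cauchy--Schwarz inequality. In both cases $\mathcal D_N\le C/N$. For the
ensemble Langevin sampler with covariance-dependent noise, the sharp rate is due to
Vaes \cite{Va}.

\section{Applications in infinite dimensions}\label{s4}

\subsection{Stochastic climate models}
On $\mathbb T^2$, let $\H$ be the space of mean zero, divergence free $L^2$ vector
fields. Let $\V=\H\cap H^1$, with $\|u\|=|\nabla u|$. Consider \eqref{clim} with the
Stokes operator $L$, the Navier--Stokes nonlinearity $B$, $\mathcal R=0$,
$\kappa\in\R$, and a constant $\sigma\in L_2(U,\V)$.

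\begin{theorem}
Suppose that $\E|\xi|^4<\infty$, that $\xi\in\V$ a.s., and that $\|\xi\|^2$
satisfies $(\mathbf L)$. Then \eqref{clim} has a unique solution. For i.i.d.\ data,
the conclusions of Theorem \ref{thC} hold with $c_0=1$.
\end{theorem}

\begin{proof}
Ladyzhenskaya's inequality gives $\|B(u,u)\|_*\le C|u|\|u\|$ and
$|\<B(w,v),w\>|\le C|w|\|w\|\|v\|$. So $(\mathbf H_1)$--$(\mathbf H_4)$ hold with
$\alpha=\beta=2$, $c_0=1$ and $\rho(u,\mu)=C(1+\|u\|^2)$.

For a $K$-admissible triple, the force $g_t=-\kappa\int y\,\nu_t(dy)$ is bounded in
$\H$ by $|\kappa|K^{1/4}$. The $H^1$ theory on the torus, where
$\<B(u,u),Lu\>=0$ (see \cite[Chapter 2]{KS}), gives on $[0,\tau]$
\[
\|Y_t\|^2+2\int_0^t|LY_s|^2ds
=\|Y_0\|^2+2\int_0^t\<g_s,LY_s\>ds+t\|\sigma\|^2_{L_2(U,\V)}+M_t ,
\]
with $d\<M\>\le C\|Y\|^2dt$. As in the proof of Lemma \ref{crit}(c), we get
$\sup_{t\le\tau}\|Y_t\|^2\le C_K(1+\|Y_0\|^2+\zeta')$. Lemma \ref{crit}(b) applies.
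\end{proof}

\subsection{Weakly interacting Allen--Cahn and Burgers type equations}
Let $\mathcal O\subset\R$ be any open interval, possibly $\R$. Let
$\H=L^2(\mathcal O)$ and $\V=H_0^1(\mathcal O)$, with $\|u\|^2=|u|^2+|u'|^2$. Then
$\|u\|_\infty\le\|u\|$. Let $\B\in L_2(U,\H)$ be constant, let $\varphi:\R\to\R$ be
bounded and Lipschitz, and set
\[
\A_1(u,\mu)=u''+u-u\int y^2\mu(dy),\qquad
\A_2(u,\mu)=u''+\Big(u\int\varphi(y)\mu(dy)\Big)' .
\]

\begin{theorem}
For $\A_1$ with $p=6$, and for $\A_2$ with any $p>2$, equation \eqref{mf} is well
posed for all $\xi\in L^p(\Omega,\mathscr F_0;\H)$. For i.i.d.\ data with finite
moment of order $4p$,
\[
\E\sup_{t\le T}|X^{N,1}_t-X^1_t|^2+\E\int_0^T\|X^{N,1}_t-X^1_t\|^2dt\le\frac CN .
\]
\end{theorem}

\begin{proof}
We have $\|uy^2\|_*\le\|u\||y|^2$ and $\|(u\varphi(y))'\|_*\le C|u|$. Conditions
$(\mathbf H_1)$--$(\mathbf H_3)$ follow, with $\alpha=2$ and with $\beta=4$ or any
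$\beta>0$, respectively.

Put $w=u-v$. For $\A_1$, integrate the pointwise bound
$2|vw(y^2-z^2)|\le w^2(y+z)^2+v^2(y-z)^2$ against an optimal coupling of $\mu$ and
$\nu$. For $\A_2$, use $|\int\varphi(y)(\mu-\nu)(dy)|\le C\W_2(\mu,\nu)$. In both
cases,
\begin{align*}
&2\<\A_i(u,\mu)-\A_i(v,\nu),w\>+\|w\|^2\\
&\quad\le C\big(1+\mu(\|\cdot\|^2)+\nu(\|\cdot\|^2)\big)|w|^2
+C\|v\|^2\W_2(\mu,\nu)^2 .
\end{align*}
So $(\mathbf H_4)$ is decoupled, with $c_0=1$ and any $\theta$. Apply Theorem
\ref{thB} and Corollary \ref{cor}.
\end{proof}

\section{Proof of well-posedness}\label{s5}

\subsection{Proof of Theorem \ref{thA}}
\textbf{Step 1: uniqueness.} Let $X,Y$ be two solutions with the same data. By
It\^o's formula,
\[
\exp\Big(-C\int_0^t\big(G(s,X_s)+G(s,Y_s)\big)ds\Big)|X_t-Y_t|^2
\]
is bounded above by a local martingale starting at $0$. The integral is finite, so
$X=Y$ by Lemma \ref{leng}.

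\medskip
\textbf{Step 2: Galerkin scheme.} Take an orthonormal basis $(e_k)\subset\V$ of $\H$
whose span is dense in $\V$, and an orthonormal basis $(g_j)$ of $U$. Let $P_n,Q_n$
be the projections on the first $n$ vectors, and let $w^j=\<W,g_j\>$. The
monotonicity and growth bounds show that $b(t,\cdot)$ is continuous on $\V$. By
\cite[Theorem 3.1.1]{LR}, the equation
\[
dX^n=P_na(t,X^n)dt+P_nb(t,X^n)Q_ndW,\qquad X^n_0=P_n\xi,
\]
has a unique strong solution. Put $a_n=a(\cdot,X^n)$, $b_n=b(\cdot,X^n)$ and
\[
I_n(t)=\int_0^t\big(2\<a_n,X^n\>+\|b_n\|_2^2\big)ds,\qquad
M^n_t=2\int_0^t\<X^n,b_nQ_ndW\> .
\]
It\^o's formula gives
\begin{equation}\label{en}
|X^n_t|^2\le|\xi|^2+I_n(t)+M^n_t .
\end{equation}
The Burkholder--Davis--Gundy (BDG) inequality and Gronwall's lemma then yield
\begin{equation}\label{gal}
\sup_n\E\Big\{\En(X^n)^{q/2}+\sup_t|M^n_t|^{q/2}\Big\}<\infty .
\end{equation}
Introduce the real processes
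\[
x^n_k=\<X^n,e_k\>,\qquad m^n_k=\int_0^\cdot\<e_k,P_nb_nQ_ndW\>,\qquad
c^n_{kj}=\int_0^\cdot\<b_ng_j,e_k\>ds .
\]
For $n\ge k\vee j$ we have $\<m^n_k,w^j\>=c^n_{kj}$ (quadratic covariation) and
\begin{equation}\label{coord}
x^n_k(t)=\<\xi,e_k\>+\int_0^t\<a_n,e_k\>ds+m^n_k(t).
\end{equation}

\medskip
\textbf{Step 3: weak limits.} On $\{\En(X^n)\le R\}$, the norm of $a_n$ in
$L^{\alpha'}([0,T];\V^*)$ is at most $C_R$. On the same event, the brackets of
$m^n_k$ and $M^n$ have densities at most $C_Rf$. So each of the above real processes
is tight in $C([0,T])$. Therefore
\[
\Xi^n:=\big(\xi,(w^j),(x^n_k),(m^n_k),(c^n_{kj}),M^n\big)
\]
is tight, jointly with $\En(X^n)$, in a countable product of Polish spaces.

By Skorokhod's theorem we may pass to a subsequence and change the probability
space so that, almost surely, $\sup_n\En(X^n)<\infty$ and
$\Xi^n\to\Xi=(\xi,(w^j),(x_k),(m_k),(c_{kj}),M)$. The first two components of
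$\Xi^n$ now depend on $n$, which we suppress. Relations \eqref{en} and
\eqref{coord}, and the formula for $c^n_{kj}$, are preserved.

Fix such a sample point. The sequences $X^n$, $a_n$, $b_n$ are bounded in
$\mathbb L_T$, $L^{\alpha'}([0,T];\V^*)$ and $L^2([0,T];L_2(U,\H))$, respectively.
The time primitives of their coordinates converge. Hence the three sequences
converge weakly, to limits $X$, $\bar a$, $\bar b$. Moreover $X_t=\sum_kx_k(t)e_k$
is bounded in $\H$, and
\begin{equation}\label{cw}
\sup_t|\<X^n_t-X_t,h\>|\to0\qquad\text{for every }h\in\H .
\end{equation}

Use the augmented filtration generated by $\Xi$. The coordinates of
$\bar a,\bar b$ are derivatives of continuous adapted processes, so $\bar a,\bar b$
have progressively measurable versions. By \eqref{gal} and $q>2$, uniform
integrability shows that
\[
w^j,\qquad m_k,\qquad M,\qquad w^iw^j-\delta_{ij}t,\qquad m_kw^j-c_{kj}
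\]
are martingales. Thus $W=\sum_jw^jg_j$ is a cylindrical Wiener process.

Fatou's lemma gives $\sum_k\E\,m_k(T)^2<\infty$ and
$\E\int_0^T\|\bar b\|_2^2ds<\infty$. So $m=\sum_km_ke_k$ is a continuous square
integrable martingale in $\H$. Since $c_{kj}=\int_0^\cdot\<\bar bg_j,e_k\>ds$, the
martingale $m^\perp=m-\int_0^\cdot\bar b\,dW$ is orthogonal to every $w^j$.
Consequently
\[
\operatorname{tr}\<m\>_t=\int_0^t\|\bar b\|_2^2ds+J_t,\qquad
J:=\operatorname{tr}\<m^\perp\>\ge0 .
\]
By \eqref{coord}, $X_t=\xi+\int_0^t\bar a\,ds+m_t$ in $\V^*$.

We now use the It\^o formula of \cite{KR,GK1}. It applies to a process of this form
whenever $X\in\mathbb L_T$ and $\bar a\in L^{\alpha'}([0,T];\V^*)$ a.s., and $m$ is a
continuous local martingale in $\H$. It states that $X\in\mathbb C_T$ a.s.\ and
\begin{equation}\label{enlim}
|X_t|^2=|\xi|^2+I(t)+J_t+\bar M_t ,
\end{equation}
where $I(t)=\int_0^t(2\<\bar a,X\>+\|\bar b\|_2^2)ds$ and
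$\bar M=2\int_0^\cdot\<X,dm\>$.

\medskip
\textbf{Step 4: strong convergence.} We argue pathwise, and $o(1)$ is uniform in
$t$. Put $D_n(t)=|X^n_t-X_t|^2$, and let $Z=M-\bar M$, a continuous local martingale
with $Z_0=0$. The set $\{X_t:t\le T\}$ is compact in $\H$, so \eqref{cw} gives
$D_n=|X^n|^2-|X|^2+o(1)$. By \eqref{en} and \eqref{enlim},
\[
I_n-I\ge D_n+J-Z-o(1).
\]
For $v\in\mathbb L_T\cap L^\infty([0,T];\H)$, let
\[
Q^v_n(t)=\int_0^t\big(2\<a_n-a(s,v),X^n-v\>+\|b_n-b(s,v)\|_2^2\big)ds .
\]
Define $Q^v$ in the same way from $(\bar a,X,\bar b)$. The difference $Q^v_n-I_n$ is
affine in $(a_n,X^n,b_n)$, and it is equicontinuous in $t$ by H\"older's inequality.
Hence it converges uniformly to $Q^v-I$. Local monotonicity now gives
\begin{equation}\label{key}
D_n(t)+J_t+Q^v(t)\le\int_0^tG^v_n\,|X^n-v|^2ds+Z_t+o(1),
\end{equation}
where $G^v_n=C(G(\cdot,X^n)+G(\cdot,v))$.

Take $v=X$. Then $Q^X(t)=\int_0^t\|\bar b-b(s,X)\|_2^2ds\ge0$, and
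$\Lambda:=\sup_n\int_0^TG^X_nds$ is finite. With $Z^*_t=\max_{s\le t}Z_s$,
Gronwall's lemma gives
\[
\sup_{s\le t}D_n(s)\le e^\Lambda\big(Z^*_t+o(1)\big).
\]
Insert this in \eqref{key}, whose left side is nonnegative, and let $n\to\infty$. We
obtain
\[
-Z_t\le\Lambda e^\Lambda Z^*_t\qquad\text{for all }t\le T .
\]
By Lemma \ref{bm}, $Z\equiv0$. Therefore $X^n\to X$ in $\mathbb C_T$, $J=0$ and
$\bar b=b(\cdot,X)$.

Next take $v=X-\eps\phi$ in \eqref{key}, with $\phi\in L^\infty([0,T];\V)$ and
$0<\eps\le1$. Letting $n\to\infty$ gives
\[
2\eps\int_0^T\<\bar a-a(s,X-\eps\phi),\phi\>ds\le C(\omega,\phi)\,\eps^2 .
\]
Divide by $\eps$ and let $\eps\to0$, using demicontinuity and dominated
convergence. Since $\phi$ is arbitrary, $\bar a=a(\cdot,X)$. Thus $(X,W)$ is a weak
solution.

\medskip
\textbf{Step 5: strong solution.} Run Steps 3 and 4 for two subsequences at once,
with the joint filtration. The two limits solve the equation with the same
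$(\xi,W)$, so they coincide by Step 1. By \cite[Lemma 1.1]{GK2}, the original
sequence $X^n$ converges in probability in $\mathbb C_T$.

The limit $X$ is adapted, and $(\xi,W,X)$ has the law of the weak solution found
above. Hence $X$ solves the equation. The remaining assertions are inherited from
$X^n$, the moment bound through \eqref{gal} and Fatou's lemma. \qed

\subsection{The frozen equation}
Assume $(\mathbf H_1)$--$(\mathbf H_4)$. For a $K$-flow $\nu$, Theorem \ref{thA}
applies to \eqref{frozen} with $f(t)=C_K(1+\nu_t(\|\cdot\|^\alpha))$. We denote by
$Y^\nu$ the solution starting from $\xi$.

Let $Y$ solve \eqref{frozen} for a possibly random $\nu$, and let $q\ge2$. By
It\^o's formula, $(\mathbf H_2)$, $(\mathbf H_3)$, BDG and Gronwall's lemma,
\begin{equation}\label{apr}
\E\,\En_t(Y)^{q/2}\le C_q\Big(1+\E|Y_0|^q+\int_0^t\E\,\nu_s(|\cdot|^q)ds\Big).
\end{equation}
Since $p/2=1+\beta/2$, Young's inequality gives, for every $K$-flow $\nu$,
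\begin{equation}\label{theta}
\E\int_0^T\Theta(Y^\nu_t,\nu_t)dt\le C_K\big(1+\E\,\En(Y^\nu)^{p/2}\big)\le C_K .
\end{equation}
From now on, $\vartheta:=1-2/p$.

\begin{lemma}\label{stab}
Assume also $(\mathbf H_5)$. For all $K$ and $\eps>0$ there is $\eta>0$ with the
following property. Let $\nu,\nu'$ be $K$-flows and
$d(t)=\E|Y^\nu_t-Y^{\nu'}_t|^2$. If $\W_2(\nu_t,\nu'_t)^2\le2d(t)+\eta$ for a.e.\
$t$, then $\sup_td(t)\le\eps$.
\end{lemma}

\begin{proof}
Write $Y=Y^\nu$, $Y'=Y^{\nu'}$ and $\Delta=Y-Y'$. Fix $k$ and $s$, and set
\begin{align*}
\Lambda_t&=\int_0^t\big[(\rho(Y_r,\nu_r)-\gamma_k)_+
+(\rho(Y'_r,\nu'_r)-\gamma_k)_+\big]dr,\\
\omega_t&=\exp\big(-2\gamma_k(t-s)-\Lambda_t+\Lambda_s\big),\qquad
\kappa_t=C\,\E\big[\Theta(Y_t,\nu_t)+\Theta(Y'_t,\nu'_t)\big].
\end{align*}
By \eqref{theta}, $\int_0^T\kappa_t\,dt\le C_K$. It\^o's formula, $(\mathbf H_4)$
and Lemma \ref{leng} give, for $t\ge s$,
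\[
\E\big[\omega_t|\Delta_t|^2\big]\le d(s)
+\int_s^te^{-2\gamma_k(r-s)}\kappa_r\big(2d(r)+\eta\big)dr .
\]
By $(\mathbf H_5)$, $\P(\Lambda_T>2L)\le2Le^{-k}$. H\"older's inequality and
\eqref{apr} therefore give
\[
d(t)\le e^{2L+2\gamma_k(t-s)}\,\E\big[\omega_t|\Delta_t|^2\big]
+C_Ke^{-\vartheta k}.
\]
Apply Gronwall's lemma to $e^{-2\gamma_k(t-s)}d(t)$. This yields
\[
d(t)\le C_Ke^{2\gamma_k(t-s)}\big(d(s)+\eta+e^{-\vartheta k}\big).
\]
Since $d(0)=0$, Lemma \ref{iter} concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thB}}
\textbf{Uniqueness.} Let $X,X'$ be two solutions with the same data. Their marginal
flows $\mu,\mu'$ are $K$-flows for some $K$, and $X=Y^\mu$, $X'=Y^{\mu'}$. Since
$\W_2(\mu_t,\mu'_t)^2\le\E|X_t-X'_t|^2$, Lemma \ref{stab} gives $X=X'$.

Suppose now that $X'$ is a solution on another basis, with flow $\mu'$. By Theorem
\ref{thA}, $Y^{\mu'}$ has the law of $X'$. So $Y^{\mu'}$ solves \eqref{mf} on the
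given basis, and it equals $X$.

\medskip
\textbf{Approximate solutions.} We freeze the law on intervals chosen adaptively.
Fix $\eps\in(0,1]$ and let $t_0=0$. Suppose that $\nu$ has been built on $[0,t_j)$
and $Y$ on $[0,t_j]$, with $t_j<T$. Let $\mathscr N_j$ be the closed ball of radius
$\eps$ about $Y_{t_j}$ in $L^p(\Omega;\H)$. It contains simple $\V$-valued
variables, so we can choose $Z_j\in\mathscr N_j$ with
\[
\E\|Z_j\|^\alpha\le1+\inf_{Z\in\mathscr N_j}\E\|Z\|^\alpha<\infty .
\]
Continue $Y$ by solving \eqref{frozen} with $\nu_t=\Law_{Z_j}$ up to the time
\[
t_{j+1}:=\inf\big\{t>t_j:\|Y_t-Y_{t_j}\|_{L^p(\Omega;\H)}\ge\eps\big\}\wedge T .
\]
Solutions of \eqref{frozen} are continuous in $L^p(\Omega;\H)$. Hence
$t_{j+1}>t_j$, and $Y_t\in\mathscr N_j$ on $[t_j,t_{j+1}]$. On $[t_j,t_{j+1})$ we
thus have
\begin{equation}\label{appr}
\begin{gathered}
\W_2(\nu_t,\Law_{Y_t})\le2\eps,\qquad \nu_t(|\cdot|^p)\le C(1+\E|Y_t|^p),\\
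\nu_t(\|\cdot\|^\alpha)\le1+\E\|Y_t\|^\alpha .
\end{gathered}
\end{equation}
By \eqref{apr} and Gronwall's lemma, $\E\,\En_{t_j}(Y)^{p/2}\le C$, uniformly in $j$
and $\eps$. So $\nu$, extended by $\delta_0$ beyond $\sup_jt_j$, is a $K$-flow with
$K$ independent of $\eps$.

The solution $Y^\nu$ extends $Y$ and is uniformly continuous in $L^p(\Omega;\H)$ on
$[0,T]$. Each step with $t_{j+1}<T$ moves it by exactly $\eps$. Hence $t_j=T$ after
finitely many steps. We call the resulting pair $(\nu^\eps,Y^\eps)$.

\medskip
\textbf{Convergence.} By \eqref{appr},
\[
\W_2(\nu^\eps_t,\nu^{\eps'}_t)^2\le2\E|Y^\eps_t-Y^{\eps'}_t|^2+8(\eps+\eps')^2 .
\]
Lemma \ref{stab} shows that $Y^\eps$ is Cauchy in $C([0,T];L^2(\Omega;\H))$ as
$\eps\to0$. Let $\mu_t$ be the law of the limit at time $t$. Then
$\sup_{t<T}\W_2(\nu^\eps_t,\mu_t)\to0$. The norm of $\V$ is lower semicontinuous on
$\H$, so $\mu$ is a $K$-flow by Fatou's lemma.

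Apply Lemma \ref{stab} to $\nu^\eps$ and $\mu$. It gives $Y^\eps_t\to Y^\mu_t$ in
$L^2(\Omega;\H)$. Hence $\Law_{Y^\mu_t}=\mu_t$, and $X=Y^\mu$ solves \eqref{mf}. The
moment bound is \eqref{apr}. \qed

\section{Proof of mean field limit}\label{s6}

\subsection{The particle system and the coupling}
For $u,v\in\V^N$, the empirical measures satisfy
$\W_2(\S_u,\S_v)^2\le\frac1N\sum_i|u_i-v_i|^2$. Summing
$(\mathbf H_2)$--$(\mathbf H_4)$ over $i$ and using $(\mathbf H_1)$, we see that
\eqref{ips} satisfies the hypotheses of Theorem \ref{thA} in the triple
$\V^N\subset\H^N\subset(\V^*)^N$. So it has a unique solution, which is
exchangeable. In particular $\E\,\S^N_s(|\cdot|^q)=\E|X^{N,1}_s|^q$. Then
\eqref{apr} and Gronwall's lemma give
\begin{equation}\label{aprN}
\E\,\En(X^{N,1})^{q/2}\le C_q\big(1+\E|\xi^{N,1}|^q\big),\qquad
\E\int_0^T\Theta(X^{N,1}_t,\S^N_t)dt\le C .
\end{equation}
The second bound follows from the first with $q=p$, as in \eqref{theta}.

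For i.i.d.\ data put $\bar\xi^i=\xi^i$. In general, $(\mathbf H_6)$ and uniform
integrability imply $\E\,\W_2(\S^N_0,\mu_0)^2\to0$. Enlarge $\mathscr F_0$ and take
an independent sample $\chi^1,\dots,\chi^N$ from $\mu_0$. Choose $\pi$ uniformly
among the permutations that minimize $\sum_i|\xi^{N,i}-\chi^{\pi(i)}|^2$, and put
$\bar\xi^i=\chi^{\pi(i)}$.

The pairs $(\xi^{N,i},\bar\xi^i)$ are exchangeable. The vector $(\bar\xi^i)$ is
exchangeable and has the same empirical measure as $(\chi^i)$, so it is i.i.d.\ with
law $\mu_0$. Moreover
$\E|\xi^{N,1}-\bar\xi^1|^2=\E\,\W_2(\S^N_0,\frac1N\sum_i\delta_{\chi^i})^2\to0$.

Let $X^i$ solve \eqref{mf} with data $(\bar\xi^i,W^i)$. These processes are i.i.d.\
with law $\Gamma$. Let $\bar\S^N$ be their empirical law, and put
\[
\Delta^i=X^{N,i}-X^i,\qquad D_t=\frac1N\sum_i|\Delta^i_t|^2 .
\]
By the law of large numbers in Wasserstein distance,
\begin{equation}\label{lln}
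\eta_N:=\E D_0+\E\,\W_{2,\mathbb C_T}(\bar\S^N,\Gamma)^2
+\E\,\W_{\alpha,\mathbb L_T}(\bar\S^N,\Gamma)^\alpha\to0 .
\end{equation}

\subsection{Proof of Theorem \ref{thC}}
Put $\rho^i=\rho(X^{N,i},\S^N)$, $\bar\rho^i=\rho(X^i,\mu)$,
$\kappa^i=C[\Theta(X^{N,i},\S^N)+\Theta(X^i,\mu)]$ and
$\bar\kappa=\frac1N\sum_i\kappa^i$. By It\^o's formula and $(\mathbf H_4)$,
\begin{equation}\label{ito}
d|\Delta^i|^2+c_0\|\Delta^i\|^\alpha dt\le
\big[(\rho^i+\bar\rho^i)|\Delta^i|^2+\kappa^i\,\W_2(\S^N_t,\mu_t)^2\big]dt+dM^i ,
\end{equation}
where the $M^i$ are local martingales. Let $K$ be so large that $\mu$ is a $K$-flow,
and define
\[
\tau=\inf\Big\{t:\S^N_t(|\cdot|^p)
+\int_0^t\big(\S^N_r(\|\cdot\|^\alpha)+\bar\kappa_r\big)dr\ge K\Big\}\wedge T .
\]
By \eqref{theta} and \eqref{aprN}, $\P(\tau<T)\le C/K$, with $C$ independent of $K$.
The triples $(X^{N,i},\S^N,\tau)$ and $(X^i,\mu,\tau)$ are $K$-admissible.

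\medskip
\textbf{Step 1: the estimate at level $k$.} Fix $k$ and $s$. For $t\ge s$, set
\begin{align*}
\Lambda^i_t&=\int_0^{t\wedge\tau}\big[(\rho^i-\gamma_k)_+
+(\bar\rho^i-\gamma_k)_+\big]dr,\\
Z_t&=\frac1N\sum_ie^{-2\gamma_k(t-s)-\Lambda^i_t+\Lambda^i_s}\,|\Delta^i_t|^2,\\
R_t&=\frac1N\sum_i|\Delta^i_t|^2\mathbf 1_{\{\Lambda^i_t>2L\}}
+\W_2(\bar\S^N_t,\mu_t)^2 .
\end{align*}
By $(\mathbf H_5)$, H\"older's inequality and \eqref{lln},
$\E\sup_tR_t\le C_Ke^{-\vartheta k}+\eta_N$. Also,
\begin{equation}\label{DZ}
D_t+\W_2(\bar\S^N_t,\mu_t)^2\le e^{2L+2\gamma_k(t-s)}Z_t+R_t ,
\end{equation}
and $\W_2(\S^N_t,\mu_t)^2$ is at most twice the left side. Hence \eqref{ito} gives,
for $s\le t\le\tau$,
\[
dZ_t\le2\bar\kappa_t\big(e^{2L}Z_t+R_t\big)dt+dM_t ,
\]
where $M$ is a local martingale.

Multiply by $\exp(-2e^{2L}\int_s^t\bar\kappa_r\,dr)$, which lies between
$\exp(-2Ke^{2L})$ and $1$. Apply Lemma \ref{leng} on the event $\{s\le\tau\}$, with
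the increasing process $D_s+2\int_s^{t\wedge\tau}\bar\kappa_rR_r\,dr$. Put
$d_N(t)=\E[D_t\mathbf 1_{\{t\le\tau\}}]$. Together with \eqref{DZ}, we obtain
\begin{equation}\label{lev}
d_N(t)+x\,\P\Big(s\le\tau,\ \sup_{s\le r\le t\wedge\tau}D_r>x\Big)
\le C_Ke^{2\gamma_k(t-s)}\big(d_N(s)+\eta_N+e^{-\vartheta k}\big)
\end{equation}
for all $x>0$, all $s\le t$ and all $k$.

\medskip
\textbf{Step 2: uniform convergence of $D$.} Since $d_N(0)\le\eta_N$, Lemma
\ref{iter} and \eqref{lev} give $\sup_td_N(t)\to0$. Cover $[0,T]$ by at most
$T\gamma_k+1$ intervals of length $1/\gamma_k$, and use \eqref{lev} on each of them.
This gives
\[
\limsup_{N\to\infty}\P\Big(\sup_{t\le T}D_t>x\Big)
\le\frac CK+\frac{C_K}x\,(T\gamma_k+1)e^{-\vartheta k}.
\]
Because $\sum_k1/\gamma_k=\infty$, we have $\liminf_k\gamma_ke^{-\vartheta k}=0$.
Let $k\to\infty$ along a suitable subsequence, and then let $K\to\infty$. We find
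that $\sup_tD_t\to0$ in probability. By \eqref{lln}, the same holds for
$\sup_t\W_2(\S^N_t,\mu_t)$.

\medskip
\textbf{Step 3: conclusion.} Let $v_t=\exp(-\int_0^t(\rho^1+\bar\rho^1)dr)$. By
\eqref{ito},
\[
v_t|\Delta^1_t|^2+c_0\int_0^tv_r\|\Delta^1_r\|^\alpha dr
\le|\Delta^1_0|^2+\int_0^t\kappa^1_r\,\W_2(\S^N_r,\mu_r)^2dr+\int_0^tv_r\,dM^1_r .
\]
By \eqref{theta} and \eqref{aprN}, the variables $\int_0^T\kappa^1dt$ and $1/v_T$
are tight as $N$ varies. Step 2 and Lemma \ref{leng} now show that
\[
\sup_t|\Delta^1_t|^2+c_0\int_0^T\|\Delta^1_t\|^\alpha dt\to0
\quad\text{in probability}.
\]
This variable is bounded in $L^{p/2}$, with $p>2$, so it tends to $0$ in $L^1$. For
i.i.d.\ data this says that $\mathcal D_N\to0$. The convergence of $\S^N$ follows
from exchangeability, the triangle inequality and \eqref{lln}. \qed

\subsection{Proof of Theorem \ref{thD}}
\textbf{Step 1: concentration of the empirical energy.} Let
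$\phi(y)=(1+|y|^2)^{p/2}$. Let $(Y^i,\nu)$ stand for either $(X^{N,i},\S^N)$ or
$(X^i,\mu)$, and put
\[
\mathcal H_t(Y)=\sup_{s\le t}\frac1N\sum_i\phi(Y^i_s)
+\frac1N\sum_i\int_0^t(1+|Y^i_s|^2)^{\beta/2}\|Y^i_s\|^\alpha ds .
\]
It\^o's formula, $(\mathbf H_2)$ and $(\mathbf H_3)$ give
\[
d\phi(Y^i)+c_1(1+|Y^i|^2)^{\beta/2}\|Y^i\|^\alpha dt
\le C\big(\phi(Y^i)+\nu_t(\phi)\big)dt+d\tilde M^i .
\]
The martingales $\tilde M^i$ are mutually orthogonal, and
$d\<\tilde M^i\>\le C(\phi(Y^i)+\nu_t(\phi))^2dt$. Either $\nu_t(\phi)$ is the
average of the $\phi(Y^i_t)$, or it is bounded by a constant. Averaging and applying
Gronwall's lemma, we get
\[
\mathcal H_T(Y)\le C\Big(1+\frac1N\sum_i\phi(\xi^i)
+\sup_t\Big|\frac1N\sum_i\tilde M^i_t\Big|\Big).
\]
By \eqref{apr} and \eqref{aprN} with $q=4p$, we have $\sup_t\E\,\phi(Y^i_t)^4\le C$.
Independence and BDG then give
\[
\E\Big|\frac1N\sum_i\phi(\xi^i)-\mu_0(\phi)\Big|^4
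+\E\sup_t\Big|\frac1N\sum_i\tilde M^i_t\Big|^4\le\frac C{N^2}.
\]
Let $\tau$ be the first time at which the sum of the two functionals $\mathcal H_t$
reaches $K$, capped at $T$. For a sufficiently large \emph{fixed} $K$, it follows
that $\P(\tau<T)\le CN^{-2}$. By the Cauchy--Schwarz inequality, the event
$\{\tau<T\}$ contributes at most $C/N$ to $\mathcal D_N$.

\medskip
\textbf{Step 2: the estimate before $\tau$.} Put
\begin{gather*}
b^i=\B(X^{N,i},\S^N)-\B(X^i,\mu),\qquad r^i=\Psi(F^i)+\|H^i\|_2^2,\\
\lambda=1+C\Theta(0,\S^N)+C\Theta(0,\bar\S^N),\qquad
\kappa^i=C\big[\Theta(X^{N,i},\S^N)+\Theta(X^i,\bar\S^N)\big].
\end{gather*}
Again let $\bar\kappa=\frac1N\sum_i\kappa^i$. The definition of $\tau$ gives
$\int_0^\tau(\lambda+\bar\kappa)dt\le C_K$.

Apply $(\mathbf H_4)$ to $(X^{N,i},\S^N)$ and $(X^i,\bar\S^N)$, and use the three
inequalities
\begin{gather*}
\W_2(\S^N,\bar\S^N)^2\le D,\qquad
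\tfrac{1+\theta}2\|b^i\|_2^2\le\theta\|b^i-H^i\|_2^2+C\|H^i\|_2^2,\\
2\<F^i,\Delta^i\>\le\Psi(F^i)+\tfrac{c_0}2\|\Delta^i\|^\alpha+|\Delta^i|^2 .
\end{gather*}
It\^o's formula gives
\begin{equation}\label{rate}
\begin{aligned}
&d|\Delta^i|^2+\Big(\frac{\theta-1}2\|b^i\|_2^2
+\frac{c_0}2\|\Delta^i\|^\alpha\Big)dt\\
&\qquad\le\big(\lambda|\Delta^i|^2+\kappa^iD+Cr^i\big)dt+2\<\Delta^i,b^idW^i\> .
\end{aligned}
\end{equation}
Average over $i$ and multiply by $\exp(-2\int_0^t(\lambda+\bar\kappa)ds)$, which is
bounded below on $[0,\tau]$. Since $D_0=0$, Lemma \ref{leng} gives
$\E\int_0^\tau(\lambda+\bar\kappa)D\,dt\le Ce_N$. The time $\tau$ is symmetric in
the particles, so by exchangeability
\[
\E\int_0^\tau\big(\lambda|\Delta^1|^2+\kappa^1D\big)dt
=\E\int_0^\tau(\lambda+\bar\kappa)D\,dt\le Ce_N .
\]
Now take $i=1$ in \eqref{rate}. Lemma \ref{leng} yields
\[
\E\int_0^\tau\big(\|b^1\|_2^2+c_0\|\Delta^1\|^\alpha\big)dt\le Ce_N .
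\]
Finally, \eqref{rate} and BDG give
\[
\E\sup_{t\le\tau}|\Delta^1_t|^2
\le Ce_N+\frac12\E\sup_{t\le\tau}|\Delta^1_t|^2+C\,\E\int_0^\tau\|b^1\|_2^2dt .
\]
Together with Step 1, this proves the theorem. \qed

\subsection{Proof of Corollary \ref{cor}}
We have $F^1_t=\frac1N\sum_j\zeta_j$, where
$\zeta_j=\A(X^1_t,\delta_{X^j_t})-\A(X^1_t,\mu_t)$. By $(\mathbf H_3)$ and Young's
inequality, $\E\int_0^T\|\zeta_j\|_*^{\alpha'}dt\le C$ for every $j$. Given $X^1$,
the variables $\zeta_2,\dots,\zeta_N$ are independent and centered.

The space $\V^*$ is $\alpha'$-uniformly smooth, hence of type $\alpha'$ (see
\cite{Pi}). Thus
$\E\|\sum_{j\ge2}\zeta_j\|_*^{\alpha'}\le C\sum_{j\ge2}\E\|\zeta_j\|_*^{\alpha'}$.
It follows that
\[
\E\int_0^T\Psi(F^1_t)dt\le C\,\E\int_0^T\|F^1_t\|_*^{\alpha'}dt
\le CN^{1-\alpha'}=CN^{-1/(\alpha-1)} .
\]
The same argument in the Hilbert space $L_2(U,\H)$ gives
$\E\int_0^T\|H^1_t\|_2^2dt\le C/N$. Apply Theorem \ref{thD}. \qed

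\section{Appendix}

The first lemma is a standard form of Lenglart's inequality \cite{Le}.

\begin{lemma}\label{leng}
Let $V,A\ge0$ be continuous adapted processes, with $A$ nondecreasing. Suppose that
$V\le A+M$, where $M$ is a continuous local martingale starting at $0$. Then
$\E V_\sigma\le\E A_T$ for every stopping time $\sigma\le T$. Moreover, for
$x,y>0$,
\[
\P\Big(\sup_tV_t>x\Big)\le\min\Big\{\frac{\E A_T}x,\ \frac yx+\P(A_T\ge y)\Big\}.
\]
\end{lemma}

\begin{lemma}\label{bm}
Let $Z$ be a continuous local martingale with $Z_0=0$. Suppose that, for some finite
random variable $c$, almost surely $-Z_t\le c\max_{s\le t}Z_s$ for all $t\le T$.
Then $Z\equiv0$.
\end{lemma}

\begin{proof}
On an enlarged space, write $Z_t=B_{\<Z\>_t}$ with a Brownian motion $B$. Fix an
integer $l\ge1$. By scaling, the events
$E_{l,n}=\{-B_{1/n}>l\max_{s\le1/n}B_s\}$ have a positive probability that does not
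depend on $n$. So $\limsup_nE_{l,n}$ has positive probability, and by Blumenthal's
law it has probability one. This holds for all $l$ simultaneously.

On $\{\<Z\>_T>0\}$, choose $l\ge c$, and then $n$ such that $1/n\le\<Z\>_T$ and
$E_{l,n}$ occurs. The hypothesis fails at a time $t$ with $\<Z\>_t=1/n$. Hence
$\<Z\>_T=0$ almost surely.
\end{proof}

\begin{lemma}\label{iter}
Let $C,\vartheta>0$, and let $(\gamma_k)$ be positive and nondecreasing with
$\sum_k1/\gamma_k=\infty$. For every $\eps>0$ there is $\eta_0>0$ with the following
property. If $\eta\le\eta_0$, and $d:[0,T]\to[0,\infty)$ satisfies $d(0)\le\eta$ and
\[
d(t)\le Ce^{2\gamma_k(t-s)}\big(d(s)+\eta+e^{-\vartheta k}\big)
\qquad\text{for all }s\le t\text{ and }k\ge1,
\]
then $\sup_td(t)\le\eps$.
\end{lemma}

\begin{proof}
Put $\ell_j=e^{-\vartheta2^j}$ and $h_j=\vartheta2^j/(8\gamma_{2^j})$. By Cauchy
condensation, $\sum_jh_j=\infty$. Choose $j_0$ with $\ell_{j_0}\le\eps$ and
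$3C\ell_{j_0}^{1/4}\le1$. Then choose $j_1$ with $\sum_{j_0<j\le j_1}h_j\ge T$, and
set $\eta_0=\ell_{j_1}$.

Let $j_0<j\le j_1$ and suppose that $d(s)\le\ell_j$. The hypothesis with $k=2^j$
gives
\[
d(t)\le3C\ell_j^{3/4}\le\ell_j^{1/2}=\ell_{j-1}
\qquad\text{for }t\in[s,s+h_j]\cap[0,T].
\]
Start at $s=0$ with $j=j_1$, and decrease $j$ by one at each step. The successive
intervals cover $[0,T]$, and $d\le\ell_{j_0}$ on all of them.
\end{proof}

\end{document}
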